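\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Information Pooling among Rivals in Search Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider rivals who search for a hidden prize and hold unverifiable private information about its location. We show that a mediator who only collects reports and gives non-binding advice can induce them to pool this information, in exact equilibrium and without transfers. We give conditions under which the prize is then found with certainty. For arbitrary signals and any number of prizes, the players obtain almost all the payoff of a single searcher who sees every signal, provided that searching alone is sufficiently hard. Pooling is also possible in dynamic races.
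\end{abstract}

\section{Introduction}

We study interactions in which several agents compete to make a discovery, and each holds part of the knowledge needed to make it. Together they might succeed at once, while separately they are likely to fail. Yet each agent would like to hear what the others know and to send them in the wrong direction.

Bavly, Heller and Schreiber (2022; henceforth, BHS) model such interactions as search games with asymmetric information, and ask how high the social payoff can be in equilibrium. They identify two constraints: the players act strategically, and they keep their information to themselves. BHS give conditions under which the first constraint costs society nothing, and they take the second as given. The second can be far more costly. If the prize lies in a uniformly chosen square of an $m\times m$ grid, one player knows the row, the other knows the column, and each searches one square, then no strategy profile finds it with probability above $2/m$.

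We ask whether rivals can be induced to overcome this informational constraint. The designer in BHS selects an equilibrium by recommending where to search. We let him first ask the players what they know, and let his recommendations be private and random. He cannot verify reports, enforce recommendations, or make payments. The solution concept is thus communication equilibrium (Myerson, 1982; Forges, 1986).

The closest earlier work gives the designer more power. Chen, Nissim and Waggoner (2015) obtain truthful sharing in a treasure hunt by contracts that confine each player to her assigned locations. Gradwohl and Tennenholtz (2020) design optimal non-binding advice for two competing firms, but their mediator receives the true signals of the firms that opt in. In our setting a player may lie, and then use what she hears in any way she likes.\footnote{Lying and then correcting the mediator's answer is the basic obstacle in the non-cooperative computation of Shoham and Tennenholtz (2005).}

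Our first main result concerns the model of BHS. Suppose that the signals jointly identify the location, that the locations a player considers possible have comparable expected values, and that there are sufficiently many of them. Then there is an equilibrium in which the prize is \emph{always} found. With $n$ players of unit capacity, equal sharing of the prize, and the solitary-search dominance condition of BHS, it suffices that each signal leaves $4n$ possible locations.

The intuition is that a player gains from misleading a rival only if the rival would otherwise get in her way. The mediator sends one player to the prize and the others to decoys, and no player knows which role she has. An honest player then never shares the prize, so misleading others is worthless. The difficulty is that a lie may also help a player to recognize her own decoys. We offset this gain by letting her report affect her chance of being sent to the prize.

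Our second main result allows arbitrary priors, noisy and correlated signals, multiple prizes, and several periods. Suppose that a player's own signal lets her earn at most a fraction $\varepsilon$ of what she could earn with all the signals, and that she has at most $S$ possible signals. As $\varepsilon\ln S\to0$, any division of the pooled-information payoff among the players can be approached by exact equilibria. Without communication, society obtains at most a fraction $n\varepsilon$ of this payoff. Examples show that the benchmark cannot be raised, that some loss is unavoidable, and that the factor $\ln S$ cannot be dropped from the theorem.

\paragraph{Structure}
Section \ref{s:model} describes the model. Section \ref{s:exact} constructs an equilibrium in which the prize is always found. Section \ref{s:general} treats general information structures, and Section \ref{s:race} treats races without a deadline. Section \ref{s:conc} concludes and discusses further related work. The appendix contains the remaining proofs.

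\section{Model}\label{s:model}

\paragraph{Setup}
There are $n\ge2$ players, a finite set $\Omega$ of locations, and a finite set $\Theta$ of states with a common prior $\mu$. In state $\theta$, player $i$ observes a signal $t_i(\theta)\in T_i$. Every signal has positive probability, and $S=\max_i|T_i|$. The value of location $\omega$ to player $i$ is $v_i(\omega,\theta)\ge0$; it is zero if $\omega$ holds no prize.

A \emph{plan} of player $i$ is a sequence $a_i=(\omega_1,\dots,\omega_k)$ of distinct locations, where $0\le k\le K_i$. We call $K_i$ her capacity and write $K=\max_iK_i$.

\paragraph{Costs, Rewards, and Duplication}
Player $i$ has weights $1=\delta_{i,1}\ge\dots\ge\delta_{i,K_i}>0$ and a nondecreasing cost function $c_i$ with $c_i(0)=0$. Her \emph{solitary payoff} is what she would earn if nobody else searched:
\[
\bar u_i(a_i,\theta)=\sum_{\ell=1}^k\delta_{i,\ell}\,v_i(\omega_\ell,\theta)-c_i(k).
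\]
About her actual payoff $u_i$ we assume only that
\begin{equation}\label{e:dup}
u_i(a,\theta)\le\bar u_i(a_i,\theta),
\end{equation}
with equality when she is \emph{undisturbed}, that is, when no other plan contains a location $\omega$ of $a_i$ with $v_i(\omega,\theta)>0$. This covers the following cases.
\begin{enumerate}
\item \emph{Partition games}, the model of BHS. There is one prize, the state is its location, and all weights equal one. Player $i$ observes the cell $\pi_i(\omega)$ of her partition of $\Omega$ that contains the prize. If she is one of $j$ finders, she receives $v_i^j(\omega)\ge0$, which is nonincreasing in $j$.\footnote{BHS confine a player to her cell. Searching elsewhere is worthless, and our results hold under either convention.}
\item One-shot games with noisy signals and any number of prizes.
\item \emph{Races with a deadline.} There is one prize, search is costless and unobserved, and the race ends at the first discovery. The weight $\delta_{i,\ell}$ is the discount factor of the period of player $i$'s $\ell$-th search.
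\end{enumerate}

\paragraph{Mediation and Equilibrium}
A \emph{mediator} assigns a distribution over plan profiles to each profile of reports in $\prod_iT_i$. He draws a profile and privately recommends to each player her own plan. A deviation consists of a report and a rule that maps recommendations to plans. The mediator is a \emph{communication equilibrium} if no player, whatever her signal, gains by deviating when the others are truthful and obedient.

\paragraph{Social Payoff}
In a partition game, society receives $v_{\mathfrak s}(\omega)\ge0$ if the prize is found in $\omega$. An equilibrium is \emph{exhaustive} if the prize is always found; it is then first best for every $v_{\mathfrak s}$. A general game has \emph{common values} if $v_i=v$ for all $i$. Society then receives $v(\omega,\theta)$ from each searched location, multiplied by the largest weight with which that location is searched. As in the main model of BHS, society disregards search costs.

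\section{First-Best Equilibrium}\label{s:exact}

\subsection{Removing the Gain from Misleading Others}

Unless stated otherwise, our examples have unit capacities, costless search, and one prize of value one that is divided equally among its finders.

\begin{example}[Rows and columns]
In the grid of the introduction, suppose that the mediator reveals the reported square to one player, chosen by a fair coin, and lets the other guess uniformly. Honesty yields $1/2$. A liar still learns her rival's coordinate half of the time, and otherwise her guess is undisturbed. She obtains $\frac12(1-\frac1{2m})+\frac1{2m}>\frac12$, so this is not an equilibrium.

Suppose instead that the players simultaneously announce two candidates each: the true coordinate and a uniformly chosen false one, in increasing order. In the resulting $2\times2$ square, player 1 searches on the diagonal and player 2 off it. Exactly one of them finds the prize. Whatever a player announces, she faces two equally likely locations, so she cannot obtain more than her payoff of $1/2$.
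\end{example}

The second scheme relies on the independence of the signals, but the reason it works is general.

\begin{lem}\label{l:solo}
A mediator is a communication equilibrium if (i) under truthful and obedient play every player is always undisturbed, and (ii) when the others report truthfully, truthfulness and obedience maximize each player's expected solitary payoff.
\end{lem}
\begin{proof}
By (\ref{e:dup}), a deviation yields at most its solitary payoff. By (ii), this is at most the solitary payoff of not deviating, which by (i) is the actual payoff of not deviating.
\end{proof}

\subsection{Existence of an Exhaustive Equilibrium}

Our first main result uses two properties of partition games. The name of the first follows Gradwohl and Tennenholtz (2020).

\begin{defn}
Information is \emph{jointly complete} if $\bigcap_i\pi_i(\omega)=\{\omega\}$ for every $\omega$.
\end{defn}

\begin{defn}
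Payoffs are \emph{$R$-balanced} if $0<\mu(\omega)v_i^1(\omega)\le R\,\mu(\omega')v_i^1(\omega')$ for every player $i$ and all $\omega,\omega'$ in the same cell of $i$.
\end{defn}

\begin{thm}\label{t:exact}
Consider a partition game with costless search, jointly complete information, and $R$-balanced payoffs. If every cell of each player $i$ contains at least $nR^2K_i$ locations, then there is an exhaustive communication equilibrium.
\end{thm}

\begin{proof}
Given reported cells $\pi_1,\dots,\pi_n$, let
\[
\varphi_i=\frac{RK_i}{|\pi_i|},\qquad h_i=\frac1n-\frac1{n-1}\sum_{j\ne i}\varphi_j,\qquad x_i=h_i+\varphi_i .
\]
Then $\sum_ix_i=1$. Since every $\varphi_j\le1/(nR)$, we have $h_i\ge(R-1)/(nR)\ge(R-1)\varphi_i$, and so
\begin{equation}\label{e:x}
x_i\ge R^2K_i/|\pi_i| .
\end{equation}
If the reported cells meet, they meet in a single location $\omega$. The mediator then selects one player, choosing $i$ with probability $x_i$. He recommends to her a uniformly chosen $K_i$-subset of $\pi_i$ that contains $\omega$, and to every other player $j$ a uniformly chosen $K_j$-subset of $\pi_j\setminus\{\omega\}$. If the reported cells do not meet, each player $j$ receives a uniformly chosen $K_j$-subset of $\pi_j$. Under truthful and obedient play exactly one player finds the prize. It remains to verify condition (ii) of Lemma \ref{l:solo}.

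Fix a player $i$ with capacity $k=K_i$, true cell $\pi$, and report $\pi'$. Label each location by the profile $y$ of the other players' cells that contain it. By joint completeness, locations in the same cell of $i$ have different labels. Let $Y$ and $Y'$ be the sets of labels of $\pi$ and $\pi'$, with sizes $d$ and $d'$. For $y\in Y$, let $w(y)$ be the value $\mu(\omega)v_i^1(\omega)$ of the corresponding location in $\pi$, scaled so that $\sum_Yw(y)=1$. Then $1/(Rd)\le w(y)\le R/d$. The number $h_i$ depends only on $y$; write $x(y)=h(y)+Rk/d'$.

Her recommendation is a $k$-subset $C$ of $Y'$. Given $y$, its probability is $\Lambda(C,y)/\binom{d'}{k}$, where
\[
\Lambda(C,y)=\begin{cases}
x(y)\,d'/k & y\in C,\\
(1-x(y))\,d'/(d'-k) & y\in Y'\setminus C,\\
1 & y\notin Y'.
\end{cases}
\]
After seeing $C$, she does best to search the $k$ labels in $Y$ with the largest $w(y)\Lambda(C,y)$. By (\ref{e:x}), $\Lambda\ge R^2$ on $C$ and $\Lambda\le1$ elsewhere. Hence $w\Lambda\ge R/d$ on $C\cap Y$ and $w\Lambda\le R/d$ on $Y\setminus C$. It is therefore optimal to search $C\cap Y$, and each of her $|C\setminus Y|$ remaining searches contributes at most $R/d$. Averaging over $C$, her solitary payoff is at most the left side of
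\begin{align}
\sum_{y\in Y\cap Y'}w(y)x(y)+\frac{Rk\,|Y'\setminus Y|}{dd'}
&\le\sum_{y\in Y}w(y)x(y)+\frac{Rk\,(|Y'\setminus Y|-|Y\setminus Y'|)}{dd'}\notag\\
&=\sum_{y\in Y}w(y)h(y)+\frac{Rk}{d}.\label{e:key}
\end{align}
The inequality holds because $w(y)x(y)\ge Rk/(dd')$ by (\ref{e:x}). The equality uses $|Y'\setminus Y|-|Y\setminus Y'|=d'-d$. The last expression is exactly her payoff from truthfulness and obedience.
\end{proof}

With unit capacities, the \emph{solitary-search dominance} condition of BHS says that $\mu(\omega|\pi_i)v_i^1(\omega)$ is at least $\mu(\omega'|\pi_i)v_i^2(\omega')$ and at least $c_i(1)$, for all $\omega,\omega'\in\pi_i$.

\begin{cor}
Consider a partition game with unit capacities, a full-support prior, rewards $v_i^j=v_i^1/j>0$, and solitary-search dominance. If information is jointly complete and every cell has at least $4n$ locations, then there is an exhaustive communication equilibrium.
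\end{cor}
\begin{proof}
Payoffs are $2$-balanced. After any report and recommendation, the location $\omega$ with the largest $\Lambda$ has posterior probability at least $\mu(\omega|\pi_i)$. Thus idleness never raises the solitary payoff, the cost is a constant, and the previous proof applies.
\end{proof}

\subsection{Implications for Innovation Contests}

The mediator of Theorem \ref{t:exact} uses only the reported cells, the capacities, and the bound $R$. He need not know the prior, the private values, or how joint finders divide the reward. Nor must the players rank locations as society does. Thus a contest designer who can consult the contestants in confidence may reach the first best without a bonus.

For instance, suppose that the prior is uniform, the prize has value one, capacities are one, search is costless, and all cells have size $m$. BHS show that the best equilibrium without communication finds the prize with probability $\min(1,n/m)$. If information is jointly complete, Theorem \ref{t:exact} with $R=1$ raises this probability to one for every $m>n$.

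\section{General Information Structures}\label{s:general}

\subsection{Hard Search Games}

We return to the general model. Let $A_i(t_i)$ be the highest expected solitary reward, before costs, that player $i$ can obtain when she knows only $t_i$. Let $W_i(t_i)$ be the corresponding expectation when she will learn all the signals before choosing her plan.

\begin{defn}
A search game is \emph{$\varepsilon$-hard} if $W_i(t_i)>0$ and $\max\{A_i(t_i),c_i(K_i)\}\le\varepsilon W_i(t_i)$ for every player $i$ and signal $t_i$.
\end{defn}

\begin{example}[Noisy copies]
The location is a uniform string of $k$ bits, and each of three players sees every bit with an independent error probability of $0.1$. Then $A_i=0.9^k$, $W_i=0.972^k$, and $S=2^k$. Thus $\varepsilon\ln S$ vanishes exponentially in $k$.
\end{example}

\begin{thm}\label{t:general}
Consider an $\varepsilon$-hard search game, and suppose that
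\[
\eta=50\,nK\,\bigl(\varepsilon\ln(33S)\bigr)^{1/3}<1 .
\]
For any nonnegative $\lambda_1,\dots,\lambda_n$ that sum to one, there is a communication equilibrium in which the plans are always disjoint and each player $i$, given each signal $t_i$, obtains at least $(1-\eta)\lambda_iW_i(t_i)$.
\end{thm}

\begin{proof}[Sketch of proof; formal proof in Appendix \ref{a:general}]
Each player is offered a menu of experiments about her rivals' reports. An experiment draws a list of decoy reports from a distribution $q$, and sometimes replaces one entry by the truth. The mediator chooses, on the player's behalf, the experiment and the response that maximize her solitary payoff. This gives condition (ii) of Lemma \ref{l:solo}.

A player would like decoys that she can recognize. She would then return to her favorite locations and collide with any rival who is sent there. To prevent this, the probability that the first entry is true is a logarithmic score of $q$. Hardness ensures that a small weight on the score makes her choose mostly plausible decoys. Her response to a list of decoys is then spread thinly over the locations. A matching argument lets the mediator correlate the plans so that they never meet, without changing the distribution of any of them. This gives condition (i).
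\end{proof}

Let $U_{\rm pool}=\max_i\mathbb E[W_i(t_i)]$ be the reward of the best single searcher who sees all the signals.

\begin{cor}\label{c:welfare}
Under the assumptions of Theorem \ref{t:general} and with common values, some communication equilibrium yields a social payoff of at least $(1-\eta)U_{\rm pool}$. No strategy profile without communication yields more than $n\varepsilon U_{\rm pool}$.
\end{cor}
\begin{proof}
The social payoff is at least each player's solitary reward and at most the sum of these rewards. For the first claim, put all the weight on the best player. For the second, use $A_i\le\varepsilon W_i$.
\end{proof}

If there is one prize and the signals jointly reveal its location, then $U_{\rm pool}$ is the value of finding it immediately and with certainty.

\subsection{Limits to Pooling}

\paragraph{Necessity of Balance and Hardness}
If players do well enough alone, communication can be almost useless, even with jointly complete information and large cells.

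\begin{example}
Let $\Omega=\{0,\dots,m\}^2\setminus\{(0,0)\}$. Player 1 sees the row and player 2 the column. Row $0$, column $0$, and the remaining ``interior'' have probabilities $3/7$, $3/7$, and $1/7$, each spread uniformly. Without communication the players can obtain $6/7$. Fix a communication equilibrium. Let $x_i$ be the probability that player $i$ finds the prize given the interior, and $e$ the probability that player 1 finds it given row $0$.

Condition on a nonzero column. Player 2 can report an independent uniform nonzero column, after which player 1 finds the prize with probability at most $1/m$. By searching the recommended row of her true column, player 2 keeps her own chance of finding it. So in equilibrium they both find it with probability at most $1/m$. She could also search row $0$ after this report, and hence
\[
\tfrac34-\tfrac1{2m}\le\tfrac34(1-e)+\tfrac1m+\tfrac14x_2 .
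\]
In row $0$, player 1 can report a uniform nonzero row and use the recommended column, so $e\ge x_1/2$. Thus $\frac32x_1\le x_2+6/m$. Adding the symmetric inequality gives $x_1+x_2\le24/m$, and the social payoff is below $6/7+4/m$.
\end{example}

\paragraph{Necessity of Some Loss}
Hardness does not suffice for the exact conclusion of Theorem \ref{t:exact}.

\begin{example}
Take a finite projective plane with $d\ge5$ points on each line. A location is a pair of a point, seen by player 1, and a line, seen by player 2. With probability $1-\xi$ the pair is uniform among incident pairs, and otherwise it is uniform among all pairs. The game is $(1/d)$-hard, and $S<d^2$.

Suppose that exhaustive equilibria exist for arbitrarily small $\xi>0$. A limit of them is an equilibrium for $\xi=0$ that recommends every reported pair to some player. Let $x_i$ be the probability that it is recommended to $i$ under independent uniform reports, so that $x_1+x_2\ge1$.

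Let player 1 report an independent uniform point. She uses the recommended line if it contains her true point, and otherwise a uniform line through that point. Given the true line and both recommendations, her point is uniform on the true line. If the recommended line is true, she gets at least $1-1/(2d)$. Otherwise, with probability at least $(d-2)/d$, her point neither lies on a recommended line nor is searched by player 2, and she then gets $1/d$. Player 2 has a symmetric deviation. The two deviation payoffs sum to at least $1-\frac1{2d}+\frac{d-2}{d^2}>1$, a contradiction.
\end{example}

\paragraph{Tightness of the Benchmark}
Rivals can pool their information, but in general they cannot also pool their capacities.

\begin{example}
A location is $(z_1,\dots,z_n,k)$, with independent coordinates. Player $i$ sees $z_i$, which is uniform on $m\ge n$ values. The coordinate $k\in\{1,\dots,n\}$ equals $1$ with probability $\rho\in(1/n,1)$, and takes each other value with probability $\rho'<\rho$. The game is $(1/m)$-hard and $U_{\rm pool}=\rho$, whereas a planner who knows $z$ and commands all the players always finds the prize.

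In an equilibrium, let $a$ be the probability that $(z,1)$ is searched, for the true $z$, and let $b$ be the expected number of other locations $(z,k)$ searched. Let $x_i$ be the probability that $i$'s recommendation has the correct $z_{-i}$, so that $a+b\le\sum_ix_i$. Player $i$ can report an independent uniform signal, and search with her true $z_i$, the recommended $z_{-i}$, and $k=1$. Each rival matches her $z_i$ with probability at most $1/m$, so she gets at least $\rho x_i(1-n/m)$. Therefore the social payoff satisfies
\[
\rho a+\rho'b\ge\rho(a+b)(1-n/m),
\]
which gives $(\rho-\rho')b\le n^2/m$. As $m\to\infty$, the best equilibrium payoff tends to $U_{\rm pool}$, by this bound and Corollary \ref{c:welfare}.
\end{example}

\paragraph{Necessity of the Logarithm}
The conclusion of Theorem \ref{t:general} can fail when $\varepsilon\to0$ and $\varepsilon\ln S$ merely stays bounded.

\begin{example}
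Let $m\ge5$ and $k=8m+1$. A location consists of a row and an independent column, which is uniform on $m$ values. The row is a special row $*$ with probability $1/m$, and otherwise it is uniform on $\{0,1\}^k\times\{1,\dots,m\}$. Player 1 sees the row. Player 2 sees the column and the first $\ell$ bits of the row, where $\ell$ is independent and uniform on $\{0,\dots,k\}$. If the row is $*$, she sees $\ell$ random bits instead. The game is $\varepsilon$-hard for $\varepsilon=1/m$, with $W_i=1$ and $\varepsilon\ln(33S)<7$.

In an equilibrium, let $u(\ell)$ be player 2's payoff given $\ell$, and let $f(\ell)$ be the probability that she misses the prize given $\ell$ and row $*$. With $\ell+1$ bits she can conceal the last one, and search row $*$ whenever her recommendation cannot succeed. This never costs her anything relative to $u(\ell)$. If the row is $*$, the concealed bit exposes a wrong recommendation with probability at least $1/2$, and she then gets at least half the prize. Hence
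\[
u(\ell+1)\ge u(\ell)+f(\ell)/(4m),
\]
and so $\sum_{\ell=0}^kf(\ell)\le4m+1=(k+1)/2$. In row $*$, therefore, player 2 finds the prize at least half of the time, and player 1 gets at most $3/4$. The guarantee for $\lambda_1=1$ fails for every $\eta<1/4$.
\end{example}

\section{Races without a Deadline}\label{s:race}

In this section a partition game is played over periods $1,2,\dots$, with discount factor $\delta\in(0,1)$. Each player searches one location per period, at no cost and unobserved by her rivals. The race ends at the first discovery. The mediator collects reports at the start and gives one recommendation per period. We ask that truthfulness and obedience form a Nash equilibrium.

Lemma \ref{l:solo} no longer suffices, because a player who misleads her rivals can go on searching until she succeeds. Nevertheless, discovery can be almost immediate.

\begin{prop}\label{p:race}
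Suppose that information is jointly complete, payoffs are $R$-balanced, and $v_i^2\le v_i^1/2$. Let $\Gamma=R^2/(1-\delta)$ and $L=\lceil\ln|\Omega|/(1-\delta)\rceil$. If every cell has at least $D\ge4n\Gamma L$ locations, then there is an equilibrium in which the prize is surely found by period $L$, and is found in period $1$ with probability at least $1-n\Gamma L/D$.
\end{prop}

\begin{proof}[Sketch of proof; formal proof in Appendix \ref{a:race}]
Each player receives a list of $L$ locations, one at a time. The prize is on exactly one list, usually at its head. Later entries are correct just often enough to be worth following. By (\ref{e:key}), a liar can gain only through the searches that she makes after period $L$, and this gain is exponentially small in $L$. It is outweighed by the risk that a rival's decoy hits the prize, since the mediator no longer knows which location to avoid.
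\end{proof}

\section{Conclusion}\label{s:conc}

Competition need not prevent the pooling of unverifiable information. Non-binding advice attains the full-information first best under the conditions of Theorem \ref{t:exact}. In sufficiently hard games it approaches the payoff of a searcher who sees all the signals (Theorem \ref{t:general}). The results cover multiple prizes and dynamic search, two directions that BHS leave open, although they do so for mediated rather than unmediated play.

Mediation between competitors has also been studied in oligopoly. Goltsman and Pavlov (2014) show that it can be informative in a Cournot duopoly. Dai and Merotto (2026) characterize when it is informative in a class of linear-quadratic games, and find that truth-telling strictly reduces welfare whenever sharing is valuable. Under the conditions of Theorem \ref{t:exact}, by contrast, truth-telling costs society nothing.

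Several of our tools have precedents. Information serves as a reward in Br\^anzei, Orlandi and Yang (2018), and as a screening instrument in Dai and Merotto (2026). Scoring a report against the other reports is the idea of peer prediction (Miller, Resnick and Zeckhauser, 2005). Our decoys are related to the randomized protocols of Halpern and Teague (2004), and to the mixing of good and bad advice in Kremer, Mansour and Perry (2014).

Our results assert the existence of a good equilibrium, and uninformative equilibria remain. They also consider only unilateral deviations and unobserved searches. We do not know whether the factor $\ln S$ is needed for the bound on the social payoff in Corollary \ref{c:welfare}, or whether hardness on average would suffice there.

\appendix
\section*{Appendix: Formal Proofs}

\section{Proof of Theorem \ref{t:general} (Hard Search Games)}\label{a:general}

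A distribution over plans is \emph{$\zeta$-diffuse} if each location belongs to the plan with probability at most $\zeta$. Let $H=\ln(33S)$. The first lemma concerns a single player, whose index we omit. We write $t$ for her signal and $y\in\prod_{j\ne i}T_j$ for the signals of the others.

\begin{lem}\label{l:menu}
Let $0<\beta\le1/2$ and $\beta/2\le\alpha\le1-\beta/2$. Suppose that the game is $\varepsilon$-hard with $\varepsilon H\le(\beta/(50K))^3$. Then there are distributions $P(\cdot|t,y)$ over the player's plans such that:
\begin{enumerate}
\item[(a)] if a report $t'$ leads to a recommendation drawn from $P(\cdot|t',y)$, then truthfulness and obedience maximize her solitary payoff;
\item[(b)] given $t$, this payoff is at least $(\alpha-\beta/2)W(t)$;
\item[(c)] each $P(\cdot|t,y)$ has the form $zQ+(1-z)Q^\circ$, where $0\le z\le\alpha+\beta/4$, $Q$ is a distribution, and $Q^\circ$ is $\beta/(8K)$-diffuse.
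\end{enumerate}
\end{lem}

\begin{proof}
Set
\[
\kappa=\frac{\beta}{4H},\qquad M=e^{\alpha/\kappa}-1,\qquad J=\Bigl\lceil\frac{4K}{\beta}\Bigr\rceil,\qquad\gamma=\frac{\kappa}{64J}.
\]
Then $\alpha/\kappa\ge2H$, $2K+4+\log_2(K/\beta)\le J\le5K/\beta$, and $\gamma\ge\beta^2/(1280KH)$. Together with the bound on $\varepsilon$, these give
\begin{equation}\label{e:par}
M\ge32S,\quad J\gamma+2\varepsilon\le\frac{\kappa}{32},\quad6K^2\varepsilon\le\frac18,\quad2^{2K-J}\le\frac{\beta}{16K},\quad\frac{6K\varepsilon}{\gamma}\le\frac{\beta}{16K}.
\end{equation}

For $f:\Omega\to\mathbb R_+$, let $\|f\|$ be the maximum of $\sum_\ell\delta_\ell f(\omega_\ell)$ over the player's plans. Note that $\max f\le\|f\|\le K\max f$. Given her signal $t$, we measure payoffs in units of $W(t)$. Define
\[
g_t(y,\omega)=\frac{\mathbb E\bigl[v(\omega,\theta)\mathbf 1\{t_{-i}=y\}\mid t\bigr]}{W(t)},\qquad p_t(y)=\|g_t(y,\cdot)\|,\qquad\bar p(y)=\max_tp_t(y).
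\]
Each $p_t$ is a probability distribution, so $\sum_y\bar p(y)\le S$. By hardness, costs are at most $\varepsilon$ and
\begin{equation}\label{e:hard}
\max_\omega\sum_yg_t(y,\omega)\le\Bigl\|\sum_yg_t(y,\cdot)\Bigr\|\le\varepsilon .
\end{equation}

\emph{Step 1: the menu.} There is one experiment for each distribution $q$ in $\{p_{t'}:t'\in T_i\}$. Let
\[
x_q(y)=\kappa\ln\bigl(1+Mq(y)/\bar p(y)\bigr)\in[0,\alpha],
\]
with $x_q(y)=0$ if $\bar p(y)=0$. The experiment draws the entries of a list $\sigma=(\sigma_0,\dots,\sigma_J)$ independently from $q$. It then replaces at most one entry by $y$: entry $0$ with probability $x_q(y)$, and each other entry with probability $\gamma$. Its outcome is the resulting list.

Let $V_t(q)$ be the highest solitary payoff of a player with signal $t$ who sees this outcome. Choose $q_t$ to maximize $V_t$ over the menu. For each outcome $\sigma$ of that experiment, let $b_t(\sigma)$ be a shortest optimal plan. Define $P(\cdot|t,y)$ as the distribution of $b_t(\sigma)$ given $y$.

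Reporting $t'$ and modifying the recommendation is one way of responding to the experiment $q_{t'}$. It yields at most $V_t(q_{t'})\le V_t(q_t)$, which proves (a).

\emph{Step 2: payoffs.} Fix $t$ and write $g,p,q,b,V$ for $g_t,p_t,q_t,b_t,V_t$. Under the experiment $p$, the player can choose a plan that attains $\|g(\sigma_0,\cdot)\|$. Under the experiment $q$, the events in which an entry is replaced contribute at most $\sum_yp(y)(x_q(y)+J\gamma)$. If no entry is replaced, the distribution of the list does not depend on $y$, so this event contributes at most $\varepsilon$ by (\ref{e:hard}). Therefore
\begin{equation}\label{e:sand}
\sum_yp(y)x_p(y)-\varepsilon\le V(p)\le V(q)\le\sum_yp(y)x_q(y)+J\gamma+\varepsilon .
\end{equation}
Since $1+Mp/\bar p\ge(1+M)p/\bar p$, Jensen's inequality gives
\[
\sum_yp(y)x_p(y)\ge\alpha-\kappa\sum_{y:\,p(y)>0}p(y)\ln\frac{\bar p(y)}{p(y)}\ge\alpha-\kappa\ln S\ge\alpha-\frac\beta4 .
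\]
As $\varepsilon\le\beta/4$, this proves (b).

\emph{Step 3: most decoys are plausible.} Let $B=\{y:q(y)>6p(y)\}$. Where $p(y)>0$, put $r(y)=(q(y)+\bar p(y)/M)/p(y)$, so that $x_q(y)-x_p(y)\le\kappa\ln r(y)$. We have $\ln r\le r-1$ for all $r>0$, and $\ln r\le r/2-1$ for $r\ge6$. Using the second bound on $B$ and the first elsewhere,
\[
\sum_yp(y)\bigl(x_q(y)-x_p(y)\bigr)\le\kappa\Bigl(\frac SM-\frac{q(B)}2\Bigr).
\]
By (\ref{e:sand}), the left side is at least $-(J\gamma+2\varepsilon)$. Hence (\ref{e:par}) gives $q(B)\le1/8$.

\emph{Step 4: decoys suggest many locations.} Let $\omega^*(y)$ maximize $g(y,\cdot)$. For $y\notin B$,
\begin{equation}\label{e:plaus}
q(y)\le6p(y)\le6K\,g(y,\omega^*(y)).
\end{equation}
By (\ref{e:hard}) and (\ref{e:plaus}), for each $\omega$ the set $\{y\notin B:\omega^*(y)=\omega\}$ has $q$-probability at most $6K\varepsilon$.

Let $\nu$ be the distribution of the list before replacement. Say that entry $\ell\ge1$ \emph{suggests} $\omega^*(\sigma_\ell)$ if $\sigma_\ell\notin B$. Call the list \emph{rich} if its entries suggest at least $K$ distinct locations. Draw entries $1,\dots,J$ in order. Call an entry \emph{wasted} if fewer than $K$ locations were suggested before it and it suggests no new one. Given the past, this has probability at most $1/8+6K^2\varepsilon\le1/4$. A list that is not rich has at least $J-K$ wasted entries. A union bound over their positions gives
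\[
\nu(\text{not rich})\le2^J4^{-(J-K)}=2^{2K-J}.
\]

\emph{Step 5: the response to decoys is diffuse.} For $\nu(\sigma)>0$, let
\[
f_\sigma(\omega)=\sum_yg(y,\omega)\Pr(\sigma|y)/\nu(\sigma).
\]
This is proportional to the posterior value of $\omega$ after $\sigma$. By (\ref{e:hard}), $\sum_\sigma\nu(\sigma)f_\sigma(\omega)\le\varepsilon$.

For $\ell\ge1$ we have $\Pr(\sigma|y=\sigma_\ell)\ge\gamma\nu(\sigma)/q(\sigma_\ell)$. By (\ref{e:plaus}), every suggested location therefore satisfies $f_\sigma\ge\gamma/(6K)$. If $\sigma$ is rich, the same holds for every location in $b(\sigma)$. Indeed, a location below this level could be replaced by an unused suggested location, raising the reward at the same cost. By Markov's inequality and (\ref{e:par}), for each $\omega$,
\[
\nu\{\sigma:\omega\in b(\sigma)\}\le2^{2K-J}+\frac{6K\varepsilon}{\gamma}\le\frac{\beta}{8K}.
\]
Let $Q^\circ$ be the distribution of $b(\sigma)$ under $\nu$. The probability of a replacement is $z=x_q(y)+J\gamma\le\alpha+\beta/4$. This proves (c).
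\end{proof}

The next lemma uses the supply--demand theorem (Gale, 1957), a consequence of the max-flow min-cut theorem. Consider measures of equal total mass on two finite sets, and a compatibility relation between the sets. Suppose that the mass of every subset of the first set is at most the mass of the elements compatible with some member of that subset. Then there is a joint measure with these marginals that is supported on compatible pairs.

\begin{lem}\label{l:couple}
For each $i$, let $P_i=z_iQ_i+(1-z_i)Q_i^\circ$ be a mixture of distributions over plans of at most $K$ locations, where $Q_i^\circ$ is $\zeta$-diffuse. If $\sum_iz_i\le1-2nK\zeta$, then there is a joint distribution with marginals $P_i$ under which the plans are pairwise disjoint.
\end{lem}

\begin{proof}
Draw $I\in\{0,\dots,n\}$ with $\Pr(I=i)=z_i$ for $i\ge1$, so that $\Pr(I=0)\ge2nK\zeta$. On $\{I=i\}$, draw $a_i$ from $Q_i$. For $i=1,\dots,n$ in turn, we now define $a_i$ on $\{I\ne i\}$ so that it has conditional distribution $Q_i^\circ$ and avoids all plans defined so far.

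At step $i$, a \emph{history} consists of a value $I\ne i$ and the plans already defined. The histories have total mass $1-z_i$, as does the measure $(1-z_i)Q_i^\circ$. A plan is compatible with a history if it avoids all the plans in it. Let $F$ be a nonempty set of plans.

Suppose that $Q_i^\circ(F)>nK\zeta$. A history occupies at most $nK$ locations, so the plans incompatible with it have $Q_i^\circ$-probability at most $nK\zeta$. Thus every history is compatible with some member of $F$.

Suppose that $Q_i^\circ(F)\le nK\zeta$, and fix $a\in F$. For each $j<i$, the probability that $I\ne j$ and $a_j$ meets $a$ is at most $K\zeta$. So the histories with $I=0$ that are compatible with $a$ have mass at least $2nK\zeta-nK\zeta\ge Q_i^\circ(F)$.

In both cases the supply--demand condition holds, and the resulting joint measure defines $a_i$.
\end{proof}

To prove the theorem, apply Lemma \ref{l:menu} to each player with $\beta=\eta/n$ and $\alpha_i=(1-\eta)\lambda_i+\beta/2$. Let $\zeta=\beta/(8K)$. At every profile of reports, (c) gives
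\[
\sum_iz_i\le1-\eta+\tfrac34\eta=1-2nK\zeta .
\]
Let the mediator use the joint distribution of Lemma \ref{l:couple} with marginals $P_i(\cdot|t_i,t_{-i})$. The plans are disjoint, so by (a) and Lemma \ref{l:solo} this is a communication equilibrium. By (b), player $i$ obtains at least $(1-\eta)\lambda_iW_i(t_i)$. \qed

\section{Proof of Proposition \ref{p:race} (Races without a Deadline)}\label{a:race}

\paragraph{The Mediator}
Let $\Delta=\sum_{\ell=1}^L\delta^{\ell-1}$ and $\psi=R\Delta+\Gamma(L-\Delta)\le\Gamma L$. For reported cells of sizes $d_1,\dots,d_n$, set
\[
h_i=\frac1n-\frac1{n-1}\sum_{j\ne i}\frac{\psi}{d_j},\qquad x_{i,1}=h_i+\frac{R\Delta-\Gamma(\Delta-1)}{d_i},\qquad x_{i,\ell}=\frac{\Gamma}{d_i}\quad(2\le\ell\le L).
\]
Since $d_j\ge4n\Gamma L$, we have $h_i\ge3/(4n)$ and $x_{i,1}\ge\Gamma/d_i$. Also $\sum_\ell x_{i,\ell}=h_i+\psi/d_i$, so the numbers $x_{i,\ell}$ sum to one. Finally,
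\begin{equation}\label{e:xrace}
x_i:=\sum_{\ell=1}^L\delta^{\ell-1}x_{i,\ell}=h_i+\frac{R\Delta}{d_i}\ge\frac{R^2\Delta}{d_i}.
\end{equation}

If the reported cells meet in $\omega$, the mediator draws a pair $(i,\ell)$ with probability $x_{i,\ell}$. He then draws for each player, independently and uniformly, a list of $L$ distinct locations of her reported cell, subject to $\omega$ being entry $\ell$ of $i$'s list and absent from the other lists. If the cells do not meet, he draws the lists without this restriction. He reveals entry $\ell$ of each list in period $\ell$. The argument below holds however the players are told to continue after period $L$.

Under truthful and obedient play, the prize is found by period $L$. It is found after period $1$ with probability at most $n\Gamma L/D$.

\paragraph{Solitary Payoffs}
Fix a player $i$, a true cell, and a report, and use the notation $Y,Y',d,d',w$ from the proof of Theorem \ref{t:exact}. Her payoff from truthfulness and obedience is
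\[
V^*=\sum_Yw(y)h(y)+R\Delta/d\ge3/(4n).
\]
While the race lasts she learns nothing except her list. Thus a pure strategy selects her search in period $\ell$ as a function of the entries revealed so far. Repeating a search is worthless.

Given $y$, consider the probability of these entries relative to their probability under an unrestricted uniform list. This ratio is $x_{i,k}(y)d'$ if $y$ has appeared as entry $k$. Otherwise it is at most one, since every $x_{i,k}\ge1/d'$. We can therefore compute her solitary payoff under the uniform list, crediting each search with $w(y)$ times this ratio.

A search of a label that has not appeared earns at most $R/d$ before discounting. A search of entry $k$, if that entry is some $y\in Y$, earns
\[
e_k=w(y)x_{i,k}(y)d'\ge\frac{R}{d(1-\delta)} .
\]
Split $e_k$ into a base $R/d$ and a nonnegative surplus $e_k-R/d$. Each surplus is collected at most once, and no earlier than period $k$. Summing the bases over all periods and the expected surpluses over all entries, her solitary payoff $V$ satisfies
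\[
V\le\sum_{y\in Y\cap Y'}w(y)x_i(y)+\frac{R\Delta\,|Y'\setminus Y|}{dd'}+\tau\le V^*+\tau,\qquad\tau=\frac{\delta^LR}{d(1-\delta)}.
\]
Here $\tau$ is the sum of the bases after period $L$. The second inequality is (\ref{e:key}) with $\Delta$ in place of the capacity, which is valid by (\ref{e:xrace}). Since $R/(d(1-\delta))\le1/(4n)$ and $\delta^L\le1/|\Omega|$, we have $\tau\le1/(4n|\Omega|)$.

\paragraph{Truthful Reports}
If she reports truthfully, a prize that is not on her list is found by a rival by period $L$. Her later searches can thus succeed only at entries of her list. Such a search of entry $k$ earns at most $\delta^ke_k\le\delta^{k-1}(e_k-R/d)$, which is the discounted surplus already counted. The term $\tau$ can therefore be dropped, and her actual payoff is at most $V^*$.

\paragraph{False Reports}
Suppose that she lies, and fix a rival $j$. Let $E$ be the event that the reported cells meet and the mediator draws $(j,1)$. On $E$ the true label is not on her list, so $E$ contributes at most $R/(d(1-\delta))\le1/(4n)$ to $V$.

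Outside $E$, condition on the true location, on the mediator's drawn pair (if any), and on her list. The true location is not the intersection of the reported cells. So the first entry of $j$'s list is uniform on a set that contains the true location. With probability at least $1/|\Omega|$, player $j$ therefore finds the prize in period $1$, which removes at least half of $i$'s solitary reward. Her actual payoff is at most
\[
V-\frac{V-1/(4n)}{2|\Omega|}\le V^*+\tau-\frac{1}{4n|\Omega|}\le V^*.
\]
The first inequality holds because the left side is increasing in $V$, while $V\le V^*+\tau$ and $V^*\ge3/(4n)$. \qed

\end{document}
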